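# A short proof of Berglund–Hübsch–Krawitz mirror symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Krawitz's bigraded isomorphism between the Landau–Ginzburg state spaces of $(W,G)$ and $(W^T,G^T)$, for every invertible polynomial $W$ and every group $G$ of diagonal symmetries. The proof uses the Hilbert series of a complete intersection and one elementary inequality. It needs no basis of the Milnor ring and no normal form for group elements. A second inequality of the same kind gives a short proof of Krawitz's Frobenius algebra isomorphism for the maximal group.

## 1. Introduction

Let $W$ be a nondegenerate invertible polynomial with weights $q_j$ and maximal diagonal symmetry group $G_W$. Let $W^T$ be its transpose [BHü], and let $G^T$ be the dual of a subgroup $G\subset G_W$ [BHe, K]. The definitions are recalled in §2. We give new proofs of the two main theorems of Krawitz [K].

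**Theorem A** ([K, Theorem 1.1]). *For every subgroup $G\subset G_W$, the A-model state space $\mathscr H_{W,G}$ and the B-model state space $\mathscr Q_{W^T,G^T}$ are isomorphic as bigraded vector spaces. The isomorphism can be taken to have Krawitz's form, exchanging monomials and group elements.*

**Theorem B** ([K, Theorem 4.1]). *If all $q_j<\frac12$, then the FJRW algebra $\mathscr H_{W,G_W}$ and the Milnor ring $\operatorname{Jac}(W^T)$ are isomorphic as graded Frobenius algebras.*

Theorem B is announced in [K, Theorem 1.2] without the hypothesis on the weights, but it is proved there with that hypothesis. We make no claim about the FJRW product for chains with a variable of weight $\frac12$. For those, see [HPSV], which treats the matrix factorization version of the theory. Theorem A has no such restriction.

### Previous proofs

Krawitz, extending Kreuzer [Kr], proves Theorem A separately for Fermat, loop and chain polynomials, sector by sector. He quotes from [Kr] monomial bases of the Milnor rings, normal forms for group elements, formulas for their phases, and a list of invariants.

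Borisov [B] gave a proof by vertex algebras. Aldi and Peruničić [AP] gave a variant using complexes of $D$-modules and spectral sequences. Harder and Lee [HL] place the duality within irregular Hodge theory.

The simplest earlier proof known to me is that of Ebeling, Gusein-Zade and Takahashi [EGT], stated in terms of E-functions. It quotes Kreuzer's bases and computes the group element attached to each basis monomial, separately for chains, odd loops and even loops. Degrees and multiplicities are then read off from these lists.

Krawitz proves Theorem B by computing products one relation at a time, separately for loops and chains, with additional arguments when a product lands in a broad sector.

### What is new

The theorems are Krawitz's; the contribution here is the proofs.

The two state spaces are sums of pieces $\Omega_{g,h}$ and $\Omega^T_{h,g}$, with $g\in G$ and $h\in G^T$. The essential fact is that each piece lies in a single, explicit degree. In [K] and [EGT] this is found by inspecting a basis. We observe instead that:

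1. a lower bound for the degree holds for *every* monomial, whether or not it vanishes in the Milnor ring;
2. the symmetry of the Hilbert series turns this lower bound into an equality.

So the Jacobian relations never have to be solved. It then remains only to compare ungraded dimensions, which we do by setting $t=1$ in the same Hilbert series. The resulting sum over subsets, and its symmetry under complementation, go back to Ebeling and Gusein-Zade [EG], who obtained them from the topology of the Milnor fibre. We derive them algebraically.

The whole proof is §3. Its only input from singularity theory is that the partial derivatives of a quasihomogeneous isolated singularity form a regular sequence.

For Theorem B we compute the *trace* of an arbitrary monomial in the generators, rather than individual products. One formula covers chains and loops together and involves no broad insertion. Only the loops $x_1^2x_2+x_2^ax_1$ need a separate short argument.

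## 2. Notation

### Polynomials

Write $W=\sum_{i=1}^N\prod_j x_j^{A_{ij}}$, where $A$ is invertible and $W$ has an isolated critical point at $0$. As in [K], monomials $x_ix_j$ with $i\ne j$ are excluded. The transpose $W^T$ has exponent matrix $A^T$. After reordering the monomials [KS],
$$
W=\sum_i x_i^{a_i}x_{i^+},\qquad W^T=\sum_j y_j^{a_j}y_{j^-},\qquad a_i\ge2. \tag{1}
$$
Here $i\mapsto i^+\neq i$ is a partially defined injection of $\{1,\dots,N\}$, with inverse $j\mapsto j^-$. In (1), a variable with an undefined index is read as $1$. A vector coordinate with an undefined index is read as $0$.

Every polynomial of the form (1) has an isolated critical point, has $\det A>0$, and has weights $q=A^{-1}\mathbf 1\in(0,\frac12]^N$, where $\mathbf 1=(1,\dots,1)^T$. For completeness, the Appendix proves (1) and these facts. The central charge $\hat c=N-2\cdot\mathbf 1^TA^{-1}\mathbf 1$ is the same for $W$ and $W^T$.

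Call $K\subset\{1,\dots,N\}$ **closed** if it is stable under $i\mapsto i^+$. Equivalently, $A_{ij}=0$ for $i\in K$, $j\notin K$. Thus *$K$ is closed for $W$ if and only if its complement $K^c$ is closed for $W^T$.* For closed $K$:

- the restriction $W_K=W|_{\mathbb C^K}$ again has the form (1), and its exponent matrix is the principal submatrix $A_K$;
- $\det A=\det A_K\det A_{K^c}$;
- $A$ and $A^{-1}$ preserve row vectors supported on $K$, and column vectors supported on $K^c$.

### Groups

Put $\mathbf e[u]=\exp(2\pi\sqrt{-1}\,u)$. We record symmetries additively by their phases:
$$
G_W=A^{-1}\mathbb Z^N/\mathbb Z^N\ \text{ (columns)},\qquad G_{W^T}=\mathbb Z^NA^{-1}/\mathbb Z^N\ \text{ (rows)}.
$$
Both groups have order $\det A$. They are generated by the columns $\rho_j$ and the rows $\bar\rho_j$ of $A^{-1}$ respectively. The pairing $\langle h,k\rangle=\mathbf e[hAk]$ satisfies $\langle h,\rho_j\rangle=\mathbf e[h_j]$, so it is perfect. By definition $G^T$ is the annihilator of $G$, and hence $(G^T)^T=G$.

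For $g\in G_W$ let $I_g=\{j:g_j\in\mathbb Z\}$ index the fixed variables. This set is closed, because $a_ig_i+g_{i^+}\in\mathbb Z$. Let $((u))=u-\lfloor u\rfloor-\frac12$ for $u\notin\mathbb Z$, and $((u))=0$ for $u\in\mathbb Z$. Put
$$
s(g)=\sum_j((g_j)),\qquad\text{so that}\qquad s(-g)=-s(g).
$$
We use the same notation for $h\in G_{W^T}$.

### State spaces

The sector of $g$ is $\Omega_g=\operatorname{Jac}(W_{I_g})\bigwedge_{j\in I_g}dx_j$. It is spanned by the monomial forms
$$
\omega_r=\bigwedge_{j\in I_g}x_j^{r_j-1}dx_j ,
$$
where $r$ is an integer row vector with $r_j\ge1$ on $I_g$ and $r_j=0$ elsewhere. We grade $\Omega_g$ by the **centred weight**
$$
\delta(\omega_r)=rq-\tfrac12|I_g|.
$$

An element $k\in G_W$ multiplies $\omega_r$ by $\mathbf e[rk]=\langle rA^{-1},k\rangle$. So the part $\Omega_{g,h}$ of $\Omega_g$ with character $\langle h,\cdot\rangle$ is spanned by the $\omega_r$ with $rA^{-1}\equiv h \pmod{\mathbb Z^N}$. Define $\Omega^T_{h,g}$ in the same way from $W^T$.

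The state space of $(W,G)$ is $\bigoplus_{g\in G}\Omega_g^G$, and similarly for $(W^T,G^T)$. Therefore
$$
\mathscr H_{W,G}=\bigoplus_{g\in G,\ h\in G^T}\Omega_{g,h},\qquad
\mathscr Q_{W^T,G^T}=\bigoplus_{g\in G,\ h\in G^T}\Omega^T_{h,g}. \tag{2}
$$

Take $0\le g_j<1$, and consider a form in $\Omega_g$ whose coefficient has weighted degree $p$. Its bidegrees [K, §2.3] are
$$
\begin{aligned}
\text{A-model:}\quad&\Big(p+\sum_{j\notin I_g}(g_j-q_j),\ \ -p+\sum_{j\notin I_g}(g_j-q_j)+\sum_{j\in I_g}(1-2q_j)\Big),\\
\text{B-model:}\quad&\Big(p+\sum_{j\notin I_g}(g_j-q_j),\ \ p+\sum_{j\notin I_g}(1-g_j-q_j)\Big).
\end{aligned}
$$
Since $\delta=p+\sum_{j\in I_g}(q_j-\frac12)$, subtracting $(\hat c/2,\hat c/2)$ turns these into
$$
\text{A: }\ \big(s(g)+\delta,\ s(g)-\delta\big),\qquad
\text{B: }\ \big(\delta+s(g),\ \delta-s(g)\big). \tag{3}
$$

## 3. Proof of Theorem A

For $k\in G_W$ put $z_j=\mathbf e[k_j]\,t^{q_j}$. This records the eigenvalue and the weight of both $x_j$ and $dx_j$. The corresponding quantity for $\partial_jW_{I_g}$ is $t/z_j$. These derivatives form a regular sequence, so
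$$
\operatorname{tr}\big(k\,t^{\delta}\mid\Omega_g\big)=\prod_{j\in I_g}t^{-1/2}\,\frac{z_j-t}{1-z_j}. \tag{4}
$$

**Proposition 1 (degrees).** *The space $\Omega_{g,h}$ is concentrated in centred weight $\delta=s(h)$.*

*Proof.* Each factor of (4) is unchanged by $(k,t)\mapsto(-k,t^{-1})$. So if $\delta$ occurs in $\Omega_{g,h}$, then $-\delta$ occurs in $\Omega_{g,-h}$. Since $s(-h)=-s(h)$, it suffices to prove $\delta(\omega_r)\ge s(h)$ for all $h$ and all $\omega_r$ with $rA^{-1}\equiv h$.

The vector $v=rA^{-1}$ is supported on $I_g$, and $rq=\sum_jv_j$. Hence
$$
\delta(\omega_r)-s(h)=\sum_{j\in I_g}f(v_j),\qquad
f(u)=u-\tfrac12-((u))=\tfrac12\big(\lfloor u\rfloor+\lceil u\rceil-1\big).
$$
The function $f$ is nondecreasing, satisfies $f(1-u)=-f(u)$, and is nonnegative for $u>0$.

Suppose $j\in I_g$ and $v_j\le0$. The equation $vA=r$ gives
$$
v_{j^-}=r_j-a_jv_j\ \ge\ 1-v_j\ >\ 0 .
$$
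So $j^-$ is defined, lies in $I_g$, and $f(v_j)+f(v_{j^-})\ge0$. These pairs $\{j,j^-\}$ are disjoint, because $j\mapsto j^-$ is injective and $v_j\le 0<v_{j^-}$. Every unpaired term is nonnegative. Hence the sum is nonnegative. ∎

**Proposition 2 (dimensions).** *With $K$ ranging over closed sets,*
$$
\dim\Omega_{g,h}=\Big|\sum_{K\subset I_g,\ K^c\subset I_h}(-1)^{|K|}\Big|. \tag{5}
$$

*Proof.* We first check that, for closed $I$,
$$
\prod_{j\in I}\Big(1-\frac1{q_j}\Big)=\sum_{K\subset I}(-1)^{|K|}\det A_K. \tag{6}
$$
Both sides are multiplicative over the orbits of $i\mapsto i^+$ in $I$, and $1-1/q_{i^+}=-a_iq_i/q_{i^+}$. For a cycle of length $n$, both sides equal $(-1)^n\prod a_i$, since $\det A_I=\prod a_i-(-1)^n$. For a path $1\to\dots\to n$, deleting the index $1$ subtracts from the left side
$$
-\frac1{q_1}\prod_{i<n}\frac{-a_iq_i}{q_{i+1}}=(-1)^na_1\cdots a_n .
$$
This is the term $K=I$, the only term lost on the right. So (6) follows by induction.

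Now let $t\to1$ in (4). The $j$-th factor tends to $1/q_j-1$ if $j\in I_k$, and to $-1$ otherwise. By (6),
$$
(-1)^{|I_g|}\operatorname{tr}(k\mid\Omega_g)=\sum_{K\subset I_g\cap I_k}(-1)^{|K|}\det A_K .
$$
Multiply by $\langle h,k\rangle^{-1}$ and average over $k\in G_W$. The left side becomes $\pm\dim\Omega_{g,h}$.

On the right, fix $K\subset I_g$. The elements $k$ with $K\subset I_k$ form the subgroup $A^{-1}\mathbb Z^{K^c}/\mathbb Z^{K^c}$. It has order $\det A_{K^c}=|G_W|/\det A_K$, and it is generated by the $\rho_j$ with $j\in K^c$. Since $\langle h,\rho_j\rangle=\mathbf e[h_j]$, the set $K$ contributes $(-1)^{|K|}$ if $K^c\subset I_h$, and $0$ otherwise. ∎

*Proof of Theorem A.* Apply both propositions to $W$ and to $W^T$. The substitution $K\mapsto K^c$ in (5) gives
$$
\dim\Omega_{g,h}=\dim\Omega^T_{h,g}.
$$
By Proposition 1 and (3), the A-bidegree of $\Omega_{g,h}$ and the B-bidegree of $\Omega^T_{h,g}$ both equal
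$$
\big(\tfrac{\hat c}2+s(g)+s(h),\ \ \tfrac{\hat c}2+s(g)-s(h)\big).
$$
So the two sums in (2) are isomorphic term by term as bigraded spaces.

To obtain Krawitz's form of the map, take any bases of $\Omega^T_{h,g}$ and $\Omega_{g,h}$ consisting of monomial forms, and any bijection between them. If $\omega^T_\alpha$ is sent to $\omega_r$, then $g\equiv A^{-1}\alpha$ and $h\equiv rA^{-1}$ by the definition of these spaces. Writing the sector after the form, the map is
$$
\bigwedge_{i\in I_h}y_i^{\alpha_i-1}dy_i\ \Big|\prod_{j\in I_g}\bar\rho_j^{\,r_j}\Big\rangle
\ \longmapsto\
\bigwedge_{j\in I_g}x_j^{r_j-1}dx_j\ \Big|\prod_{i\in I_h}\rho_i^{\,\alpha_i}\Big\rangle .
$$
This is the formula of [K, §3.2]. ∎

## 4. Proof of Theorem B

Let $H=\mathscr H_{W,G_W}$, graded by half the sum of the two A-degrees. An element $g\in G_W$ is *narrow* if $I_g=\emptyset$. We then represent it by a vector in $(0,1)^N$. Its sector has a generator $1_g\in H$ of degree $\sum_j(g_j-q_j)$.

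We use the following general properties of FJRW theory [FJR, Proposition 2.2.8, Theorems 4.1.8 and 4.2.2]. They follow from the same axioms that [K, §2.1] takes as its starting point.

**(F1)** $H$ is a commutative graded Frobenius algebra with unit $1_q$. Its trace $\varepsilon$ is supported in degree $\hat c$. For a sum of polynomials in disjoint variables, $H$ is the tensor product of the algebras of the summands.

**(F2)** Let $g^1,\dots,g^n$ be narrow, with $n\ge3$, and put $l=(n-2)q-\sum_mg^m$. Then $\varepsilon(1_{g^1}\cdots1_{g^n})$ vanishes unless
$$
l\in\mathbb Z^N\quad\text{and}\quad\sum_j(l_j+1)=0. \tag{7}
$$
If (7) holds, it equals the degree of the Witten map
$$
\bigoplus_jH^0(\mathbb P^1,\mathcal O(l_j))\longrightarrow\bigoplus_jH^1(\mathbb P^1,\mathcal O(l_j)),\qquad
\sigma\longmapsto\big(\overline{\partial_jW(\sigma)}\big)_j .
$$
Here $\partial_jW(\sigma)$ lies in the Serre dual of $H^1(\mathbb P^1,\mathcal O(l_j))$, and the map between zero spaces has degree $1$.

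Indeed, the composition axiom identifies this trace with the degree-zero part of the class $\Lambda_{0,n}(1_{g^1},\dots,1_{g^n})$. Condition (7) is the integer-degree and dimension axioms. The last assertion is the topological Euler class axiom restricted to one smooth curve, called the index-zero axiom in [K].

By (F1) we may treat summands of $W$ separately. In Steps 1–4 we assume that no summand has the form $x_1^2x_2+x_2^ax_1$. Step 5 treats that polynomial. We write $e_i$ for the standard basis vectors.

### Step 1. The generators

We claim that $w=q+\rho_i=A^{-1}(\mathbf 1+e_i)$ lies in $(0,1)^N$ unless $a_i=2$ and $i^{++}=i$.

The vector $w$ is the fixed point of the contraction $u\mapsto\big((1+(e_i)_j-u_{j^+})/a_j\big)_j$, which preserves $[0,1]^N$. So $w\in[0,1]^N$. If $w_j=0$, then $w_{j^+}=1$. If $w_j=1$, then $j=i$, $a_i=2$ and $w_{i^+}=0$; here $i^+$ is defined because $q_i\neq\frac12$. Then $w_{i^{++}}=1$, which forces $i^{++}=i$. This proves the claim.

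The weight of $y_i$ is $\mathbf 1^T\rho_i$. We therefore have a graded algebra homomorphism
$$
\phi:\mathbb C[y_1,\dots,y_N]\to H,\qquad y_i\mapsto1_{q+\rho_i}.
$$
Put $\lambda=\varepsilon\circ\phi$.

### Step 2. The trace of a monomial

Apply (F2) to $\phi(y^\alpha)$, inserting units if there are fewer than three factors. Then $l=-2q-A^{-1}\alpha$, that is,
$$
a_il_i+l_{i^+}=-2-\alpha_i. \tag{8}
$$
Call $\alpha$ *balanced* if $l$ satisfies (7). If $\alpha$ is not balanced, then $\lambda(y^\alpha)=0$.

Let $\alpha$ be balanced, and put $S=\{i:l_i\ge0\}$. We pair indices as in Proposition 1. (Related inequalities between neighbouring line bundle degrees appear in [HLSW].) For $i\in S$, equation (8) shows that $i^+$ is defined, that $l_{i^+}\le-2$, and that
$$
(l_i+1)+(l_{i^+}+1)=-(a_i-1)l_i-\alpha_i\le0 .
$$
The pairs $\{i,i^+\}$ with $i\in S$ are disjoint, and $l_j+1\le0$ for every unpaired $j$. By (7), equality holds throughout:
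$$
l_i=\alpha_i=0\ \text{ and }\ l_{i^+}=-2\quad(i\in S),\qquad l_j=-1\ \text{ for all other } j. \tag{9}
$$

So the source of the Witten map has one coordinate $\sigma_i$ for each $i\in S$, and the target has one coordinate for each corresponding $i^+$. Since $\sigma_{i^+}=0$, we have $\partial_{i^+}W(\sigma)=\sigma_i^{a_i}$. The Witten map is thus the product of the maps $\sigma_i\mapsto\bar\sigma_i^{\,a_i}$, and
$$
\lambda(y^\alpha)=\prod_{i\in S}(-a_i). \tag{10}
$$
In particular $\lambda\ne0$, because $\alpha=A\mathbf 1-2\cdot\mathbf 1\ge0$ gives $l=-\mathbf 1$.

### Step 3. The functional $\lambda$ kills the Jacobian ideal

Fix $i$ and a monomial $y^\beta$, and put $y^\alpha=y^\beta y_i^{a_i-1}y_{i^-}$. If $\alpha$ is balanced, then $\alpha$ vanishes on $S$ by (9). Hence $i,i^-\notin S$, and so $l_i=-1$.

If $i^+$ is undefined, then $y^\beta\partial_iW^T=a_iy^\alpha$. Were $\alpha$ balanced, (8) would give $\alpha_i=a_i-2$, which is false. So $\lambda(y^\beta\partial_iW^T)=0$.

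If $i^+$ is defined, then
$$
y^\beta\partial_iW^T=a_iy^\alpha+y^{\alpha'},\qquad \alpha'=\alpha-A(e_i-e_{i^+}).
$$
The vector attached to $\alpha'$ is $l'=l+e_i-e_{i^+}$, so either both exponents are balanced or neither is. If both are, then $l'_i=0$, whence $l'_{i^+}=-2$ and $l_{i^+}=-1$. Thus $S'=S\sqcup\{i\}$, and (10) gives $a_i\lambda(y^\alpha)+\lambda(y^{\alpha'})=0$.

### Step 4. Conclusion

We have shown that $\lambda$ is a nonzero functional on $\operatorname{Jac}(W^T)$ supported in the top degree $\hat c$. That degree is one-dimensional, so $\lambda(PQ)$ is a nonzero multiple of the residue pairing, which is nondegenerate [AGV].

If $\phi(P)=0$, then $\lambda(PQ)=0$ for all $Q$, so $P$ lies in the Jacobian ideal. By Theorem A,
$$
\dim H\ \ge\ \dim\mathbb C[y]/\ker\phi\ \ge\ \dim\operatorname{Jac}(W^T)=\dim H .
$$
Hence $\phi$ induces an isomorphism $\operatorname{Jac}(W^T)\to H$. Since $\hat c>0$, rescaling the variables according to their weights makes the two traces equal.

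### Step 5. The polynomial $W=x_1^2x_2+x_2^ax_1$

Here $A=A^T$. In units of $1/(2a-1)$, the weights are $a-1$ and $1$. The Hilbert series of $\operatorname{Jac}(W^T)$, and hence of $H$ by Theorem A, is
$$
\frac{(1-t^a)(1-t^{2a-2})}{(1-t^{a-1})(1-t)}=(1+t+\dots+t^{2a-2})+t^{a-1}.
$$

Each of the two algebras has an element $\theta$ of degree $1$ with $\theta^{2a-2}\ne0$.

- For $a=2$, this follows from nondegeneracy of the pairing in degree $1$.
- For $a>2$, in $H$ take $\theta=1_{q+\rho_2}$, which is defined by Step 1. Step 2 applies to $\alpha=(0,2a-2)$ and gives $l=(0,-2)$, so $\varepsilon(\theta^{2a-2})=-2$.
- For $a>2$, in $\operatorname{Jac}(W^T)$ take $\theta=y_2$. The relations $2y_1y_2=-y_2^a$ and $y_1^2=-ay_1y_2^{a-1}$ show that $y_2^{2a-2}$ spans the top degree.

In either algebra, scale $\theta$ so that $\theta^{2a-2}$ has trace $1$. Complete $\theta^{a-1}$ to an orthonormal basis $\theta^{a-1},\zeta$ of the degree $a-1$ part. Then $\zeta^2=\theta^{2a-2}$. Also $\zeta\theta=0$, because $\zeta\theta$ is orthogonal to $\theta^{a-2}$, which spans the complementary degree. So the basis $1,\theta,\dots,\theta^{2a-2},\zeta$ has the same multiplication table and the same trace in both algebras. ∎

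## Appendix. The normal form (1)

This is the result of Kreuzer and Skarke [KS] in the case considered here.

Since the critical point is isolated, some partial derivative of $W$ is nonzero on the $x_i$-axis. So $W$ contains a monomial $x_i^{a_i}$ or $x_i^{a_i}x_{i^+}$ with $a_i\ge2$. These $N$ monomials are distinct, so there are no others. Suppose $i^+=m^+=j$ with $i\ne m$. On the $(x_i,x_m)$-plane all partial derivatives vanish except $\partial_jW=x_i^{a_i}+x_m^{a_m}$. This gives a critical curve through $0$, a contradiction. Hence $i\mapsto i^+$ is injective.

Conversely, let $W$ have the form (1). Then $A$ is strictly diagonally dominant with positive diagonal, so $\det A>0$. The vector $q$ is the fixed point of the contraction $u\mapsto((1-u_{i^+})/a_i)_i$, which maps $[0,\frac12]^N$ into $(0,\frac12]^N$.

At a critical point, the equations $x_j\partial_jW=0$ force every monomial of $W$ to vanish, because $A$ is invertible. If $x_i\ne0$ there, then $i^+$ is defined and $x_{i^+}=0$. But then $\partial_{i^+}W=x_i^{a_i}\ne0$. So the origin is the only critical point.

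## References

- [AGV] V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko, *Singularities of Differentiable Maps*, Vol. I, Birkhäuser, 1985.
- [AP] M. Aldi, A. Peruničić, *$p$-adic Berglund–Hübsch duality*, arXiv:1409.5017.
- [B] L. Borisov, *Berglund–Hübsch mirror symmetry via vertex algebras*, Comm. Math. Phys. 320 (2013); arXiv:1007.2633.
- [BHe] P. Berglund, M. Henningson, *Landau–Ginzburg orbifolds, mirror symmetry and the elliptic genus*, Nucl. Phys. B 433 (1995).
- [BHü] P. Berglund, T. Hübsch, *A generalized construction of mirror manifolds*, Nucl. Phys. B 393 (1993).
- [EG] W. Ebeling, S. M. Gusein-Zade, *Saito duality between Burnside rings for invertible polynomials*, Bull. London Math. Soc. 44 (2012); arXiv:1105.1964.
- [EGT] W. Ebeling, S. M. Gusein-Zade, A. Takahashi, *Orbifold E-functions of dual invertible polynomials*, J. Geom. Phys. 106 (2016); arXiv:1509.04101.
- [FJR] H. Fan, T. Jarvis, Y. Ruan, *The Witten equation, mirror symmetry, and quantum singularity theory*, Ann. of Math. 178 (2013).
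- [HL] A. Harder, S. Lee, *Irregular Hodge numbers of stacky Clarke mirror pairs*, arXiv:2408.09016.
- [HLSW] W. He, S. Li, Y. Shen, R. Webb, *Landau–Ginzburg mirror symmetry conjecture*, arXiv:1503.01757.
- [HPSV] W. He, A. Polishchuk, Y. Shen, A. Vaintrob, *A Landau–Ginzburg mirror theorem via matrix factorizations*, arXiv:2001.00536.
- [K] M. Krawitz, *FJRW rings and Landau–Ginzburg mirror symmetry*, arXiv:0906.0796.
- [Kr] M. Kreuzer, *The mirror map for invertible LG models*, Phys. Lett. B 328 (1994).
- [KS] M. Kreuzer, H. Skarke, *On the classification of quasihomogeneous functions*, Comm. Math. Phys. 150 (1992).
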